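\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\adj}{adj}

\title[Hyperinvariant subspaces and localizing algebras]{Hyperinvariant subspaces and transitive localizing algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
It is shown that a nonscalar operator on a complex Banach space has a nontrivial hyperinvariant subspace whenever its extended eigenoperators form a localizing set. This removes the hypothesis of quasinilpotence from theorems of Lomonosov, Radjavi and Troitsky, and of Lacruz and Rodr\'{\i}guez-Piazza. In particular, the commutant of a transitive localizing algebra consists of scalars. It is then shown that such an algebra need not be dense: a weakly closed, transitive, localizing algebra without nonzero compact operators is constructed on a Hilbert space. This solves a problem of Lacruz and Rodr\'{\i}guez-Piazza.
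\end{abstract}
\maketitle

\section{Introduction}
\noindent
Throughout, \(E\) is a complex Banach space and \(\mathcal B(E)\) is its algebra of bounded operators. We call a set \(\mathcal X\subseteq\mathcal B(E)\) {\em localizing} if some closed ball \(B\subseteq E\setminus\{0\}\) of positive radius has the following property: each sequence \((x_n)\) in \(B\) admits a subsequence \((x_{n_j})\) and contractions \(X_j\in\mathcal X\) for which \((X_jx_{n_j})\) has a nonzero limit in norm. For algebras, the definition is due to Lomonosov, Radjavi and Troitsky \cite{LRT}. The basic example is a linear space of operators that contains a nonzero compact operator.

An algebra of operators is {\em transitive} if it has no closed invariant subspaces besides \(\{0\}\) and \(E.\) A closed subspace is {\em hyperinvariant} for \(T\) if it is invariant under the commutant \(\{T\}'.\) For \(\lambda\in\mathbb C\) and \(\Lambda\subseteq\mathbb C\) we write
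\[
\mathcal E_T(\lambda)=\{X\in\mathcal B(E): TX=\lambda XT\},\qquad
\mathcal E_T(\Lambda)=\bigcup_{\lambda\in\Lambda}\mathcal E_T(\lambda).
\]
The nonzero elements of \(\mathcal E_T(\lambda)\) are called {\em extended eigenoperators}, and when there are any, \(\lambda\) is an {\em extended eigenvalue} of \(T.\)

Brown \cite{brown} and Kim, Moore and Pearcy \cite{KMP} proved that a nonscalar operator \(T\) has a nontrivial hyperinvariant subspace if some \(\mathcal E_T(\lambda)\) contains a nonzero compact operator. The case \(\lambda=1\) is Lomonosov's theorem \cite{lomonosov}. Lacruz and Rodr\'{\i}guez-Piazza \cite[Theorem 1.5]{LR} replaced compactness by the localizing property in the following cases.

\begin{theorem}\label{old}
Suppose that \(T\neq0\) and that \(\mathcal E_T(\lambda)\) is localizing. If \(|\lambda|\neq1,\) or if \(|\lambda|=1\) and \(T\) is quasinilpotent, then \(T\) has a nontrivial hyperinvariant subspace.
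\end{theorem}

\noindent
The case \(\lambda=1\) of Theorem \ref{old} comes from \cite{LRT}. Later, Lacruz \cite{lacruz} obtained a version for Deddens algebras, again for quasinilpotent \(T.\) Because of this restriction on the spectrum, none of these statements contains Lomonosov's theorem. Our main result removes the restriction from Theorem \ref{old}, and it also allows the extended eigenvalue to vary.

\begin{theorem}\label{main}
Let \(T\in\mathcal B(E)\) be nonscalar. If \(\mathcal E_T(\mathbb C)\) is localizing, and in particular if \(\mathcal E_T(\lambda)\) is localizing for some \(\lambda\in\mathbb C,\) then \(T\) has a nontrivial hyperinvariant subspace.
\end{theorem}

\noindent
The hypotheses of Theorem \ref{old} force \(T\) to be nonscalar, so Theorem \ref{main} contains it. It also contains the theorems of Lomonosov, Brown, and Kim, Moore and Pearcy quoted above, and its proof uses no fixed point theorem. Applying it to an operator that commutes with a given algebra, we get a form of Schur's lemma.

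\begin{corollary}\label{schur}
Only scalar operators commute with a transitive localizing algebra.
\end{corollary}

For compact operators more is true. A transitive algebra that contains a nonzero compact operator is dense in the weak operator topology; this is Lomonosov's extension of Burnside's theorem, see \cite[Theorem 8.23]{RR}. One may hope that Corollary \ref{schur} comes from a density theorem of this kind. Our second result shows that it does not, even on a Hilbert space.

\begin{theorem}\label{burnside}
On the separable infinite dimensional complex Hilbert space there is a unital algebra \(\mathcal R\) that is closed in the weak operator topology, transitive and localizing, and that contains no nonzero compact operator.
\end{theorem}

\noindent
Lacruz and Rodr\'{\i}guez-Piazza \cite[Problem 1.3]{LR} asked for a localizing algebra on a Hilbert space with no nonzero compact operator in the weak closure of its unit ball. Theorem \ref{burnside} provides one, and a transitive one.

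The existence of proper, weakly closed, transitive algebras on Hilbert space is not new. It follows from the recent counterexamples to the hyperinvariant subspace problem \cite{openai} and to the invariant subspace problem \cite{claude} (see also \cite{tao}). The algebras obtained in that way commute with a nonscalar operator, so by Corollary \ref{schur} they cannot be localizing. Our construction does not rely on those examples.

In section \ref{max} we prove a statement of Gelfand--Mazur type about functions on polynomials. In section \ref{eigen} we derive Theorem \ref{main} from it. Section \ref{hilbert}, which can be read independently, contains the proof of Theorem \ref{burnside}.

\section{Submultiplicative functions on polynomials}\label{max}
\noindent
Let \(\mathcal P\) be the set of nonzero complex polynomials, and let \(\|p\|_1\) be the sum of the moduli of the coefficients of \(p.\)

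\begin{theorem}\label{GM}
No function \(c\colon\mathcal P\to(0,\infty)\) has the following three properties:
\begin{enumerate}
\item[(a)] \(c(pq)\leq c(p)c(q)\) for all \(p,q\in\mathcal P;\)
\item[(b)] \(c(\alpha p)=c(p)/|\alpha|\) for all \(p\in\mathcal P\) and \(\alpha\in\mathbb C\setminus\{0\};\)
\item[(c)] there are \(C,\delta>0\) such that \(c(q)\leq Cc(p)\) whenever \(p,q\in\mathcal P\) and \(c(p)\|p-q\|_1\leq\delta.\)
\end{enumerate}
\end{theorem}

\noindent
If a contraction \(a\) in a unital Banach algebra had empty spectrum, then \(c(p)=\|p(a)^{-1}\|\) would be such a function. In our application there is no triangle inequality for inverses, so the usual proof by Liouville's theorem is not available. Instead we factor \((z-\alpha)^n-s^n,\) an idea that goes back to Ostrowski's work on valued fields \cite{ostrowski}; see also Rickart \cite{rickart}.

Suppose that \(c\) satisfies (a)--(c). By (a), the limit
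\[
\rho(\alpha)=\lim_{n\to\infty}c\big((z-\alpha)^n\big)^{1/n}
\]
exists for every \(\alpha\in\mathbb C,\) and \(\rho(\alpha)\leq c(z-\alpha).\)

\begin{lemma}\label{local}
Let \(L\subseteq\mathbb C\) be a nonempty compact set on which \(\rho<b.\) There are a neighbourhood \(U\) of \(L\) and a constant \(M\) such that \(c(p)\leq Mb^{\deg p}\) for every monic polynomial \(p\) whose zeros lie in \(U.\) In particular, \(\rho\) is upper semicontinuous.
\end{lemma}

\begin{proof}
First let \(L=\{\alpha\},\) and choose \(m\geq1\) with \(Cc((z-\alpha)^m)\leq b^m.\) By (c), there is a neighbourhood \(U\) of \(\alpha\) such that \(c(q)\leq Cc((z-\alpha)^j)\) for every monic \(q\) of degree \(j\leq m\) with zeros in \(U.\) Split \(p\) into monic factors of degree \(m\) and one monic factor of degree less than \(m.\) Then (a) gives the inequality, with
\[
M=\max_{0\leq j<m}Cb^{-j}c\big((z-\alpha)^j\big).
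\]
Taking \(p=(z-\beta)^n\) shows that \(\rho\leq b\) on \(U,\) which proves upper semicontinuity. In general, cover \(L\) by finitely many of these neighbourhoods, distribute the zeros of \(p\) among them, and apply (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{GM}]
We have \(c(z^n)>\delta/2\) for all \(n.\) Otherwise, (b) and (c) would give \(c(1)/\varepsilon=c(\varepsilon)\leq Cc(z^n)\) for all \(0<\varepsilon\leq1.\) Thus \(\rho(0)\geq1.\) On the other hand, for \(|\alpha|\geq c(1)/\delta,\)
\[
\rho(\alpha)\leq c(z-\alpha)=\frac{c(1-z/\alpha)}{|\alpha|}\leq\frac{Cc(1)}{|\alpha|}.
\]
Being upper semicontinuous, \(\rho\) therefore attains a maximum \(\rho_0\geq1,\) and the set where it does so is compact. Let \(\alpha\) be a point of this set with largest real part, and fix \(0<s<1/\rho_0.\)

On the arc \(I=\{\alpha+se^{it}:|t|\leq\pi/3\}\) we have \(\rho<\rho_0,\) so there is \(b_1<\rho_0\) with \(\rho<b_1\) on \(I.\) Choose \(b_2>\rho_0\) such that \(b=b_1^{1/3}b_2^{2/3}<\rho_0.\) The zeros of
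\[
p_n(z)=(z-\alpha)^n-s^n
\]
lie on the circle \(|z-\alpha|=s,\) and \(n/3+O(1)\) of them lie on \(I.\) Apply Lemma \ref{local} to \(I\) with \(b_1,\) and to the whole circle with \(b_2.\) By (a), there is a constant \(M\) such that \(c(p_n)\leq Mb^n\) for all \(n.\) Hence
\[
c(p_n)\,\|p_n-(z-\alpha)^n\|_1\leq M(bs)^n\longrightarrow0.
\]
For large \(n,\) property (c) now yields \(c((z-\alpha)^n)\leq CMb^n.\) Thus \(\rho_0=\rho(\alpha)\leq b<\rho_0,\) which is absurd.
\end{proof}

\section{Extended eigenoperators and hyperinvariant subspaces}\label{eigen}
\noindent
Suppose that Theorem \ref{main} fails. Then there is a nonscalar \(T,\) which we normalize by \(\|T\|=1,\) such that \(\{T\}'\) is transitive and \(\mathcal E_T(\mathbb C)\) is localizing with respect to a ball \(B.\) Let \(x_0\) and \(r\) be the centre and radius of \(B,\) let \(B'\) be the concentric closed ball of radius \(r/2,\) and set \(d_0=\|x_0\|-r>0\) and \(d_1=\|x_0\|+r.\)

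We use three simple facts. First, \(\{T\}'y\) is dense for every \(y\neq0.\) Second, each \(\ker(T-\alpha)\) is hyperinvariant and different from \(E,\) so \(p(T)\) is injective for every \(p\in\mathcal P.\) Third, \(\mathcal E_T(\lambda)\mathcal E_T(\mu)\subseteq\mathcal E_T(\lambda\mu),\) and \(p(T)X=Xp(\lambda T)\) for \(X\in\mathcal E_T(\lambda).\)

In the next two lemmas, uniform bounds are extracted from the localizing property as in \cite{LRT,LR}. The iteration that ends the first proof is the one used in \cite{LR}, and it descends from Hilden's argument \cite{michaels}.

\begin{lemma}\label{circle}
Every extended eigenvalue of \(T\) lies on the unit circle \(\mathbb T.\)
\end{lemma}

\begin{proof}
Zero is not an extended eigenvalue, because \(T\) is injective. Suppose that \(\mu\notin\mathbb T\) is an extended eigenvalue, chosen with \(|\mu|>1\) if that is possible. Put \(\Lambda=\{\lambda:|\lambda|\geq2\}\) if \(|\mu|>1,\) and \(\Lambda=\{\lambda:|\lambda|\leq1/2\}\) otherwise. Fix a nonzero \(Y\in\mathcal E_T(\mu).\) For each \(y\neq0\) there is \(R\in\{T\}'\) with \(YRy\neq0.\) By iteration, for each \(y\neq0\) and \(m\geq1\) there is \(Z\in\mathcal E_T(\mu^m)\) with \(Zy\neq0.\)

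We claim that for some constant \(M,\) every \(x\in B\) admits \(X\in\mathcal E_T(\Lambda)\) with \(\|X\|\leq M\) and \(TXx\in B.\) If not, choose \(x_n\in B\) for which this fails with \(M=n.\) After passing to a subsequence, there are nonzero contractions \(X_n\in\mathcal E_T(\lambda_n)\) with \(X_nx_n\to y\neq0.\) Since
\[
|\lambda_n|d_1\geq\|TX_nx_n\|\longrightarrow\|Ty\|>0,
\]
we have \(\inf|\lambda_n|>0.\) If \(|\mu|<1,\) then also \(|\lambda_n|\leq1,\) by the choice of \(\mu.\) In either case there is \(m\geq1\) with \(\mu^m\lambda_n\in\Lambda\) for all \(n.\) Take \(Z\in\mathcal E_T(\mu^m)\) with \(Zy\neq0,\) and \(R\in\{T\}'\) such that \(RTZy\) is interior to \(B.\) The operators \(RZX_n\in\mathcal E_T(\Lambda)\) are uniformly bounded, and \(TRZX_nx_n\in B\) for large \(n.\) This contradicts the choice of \(x_n\) and proves the claim.

Using the claim repeatedly, we find \(\mu_j\in\Lambda\) and \(Y_j\in\mathcal E_T(\mu_j)\) with \(\|Y_j\|\leq M\) such that \(W_n=TY_n\cdots TY_1\) maps \(x_0\) into \(B\) for every \(n.\) Now
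\[
W_n=\Big(\prod_{j=1}^n\mu_j^{\,n-j+1}\Big)Y_n\cdots Y_1T^n
=\Big(\prod_{j=1}^n\mu_j^{\,1-j}\Big)T^nY_n\cdots Y_1.
\]
One of these two expressions gives \(d_0\leq2^{-n(n-1)/2}M^nd_1,\) which fails for large \(n.\)
\end{proof}

\begin{lemma}\label{cost}
For every \(p\in\mathcal P\) there is a constant \(M\) with the following property: for all \(x\in B\) and \(\theta\in\mathbb T\) there is \(X\in\mathcal E_T(\mathbb T)\) such that \(\|X\|\leq M\) and \(Xp(\theta T)x\in B'.\)
\end{lemma}

\begin{proof}
Otherwise, choose \(x_n\in B\) and \(\theta_n\in\mathbb T\) for which this fails with \(M=n.\) By Lemma \ref{circle}, after passing to a subsequence there are \(\lambda_n\in\mathbb T\) and contractions \(X_n\in\mathcal E_T(\lambda_n)\) such that \(X_nx_n\to y\neq0\) and \(\theta_n/\lambda_n\to\omega\in\mathbb T.\) Then
\[
X_np(\theta_nT)x_n=p(\theta_n\lambda_n^{-1}T)X_nx_n\longrightarrow p(\omega T)y\neq0.
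\]
Some \(R\in\{T\}'\) maps this limit into the interior of \(B'.\) For large \(n,\) the uniformly bounded operators \(RX_n\) contradict the choice of \(x_n\) and \(\theta_n.\)
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let \(c(p)\) be the infimum of the constants \(M\) in Lemma \ref{cost}. Since \(\|p(\theta T)\|\leq\|p\|_1,\) we have \(c(p)\geq d_0/(d_1\|p\|_1)>0.\) We reach a contradiction by checking the three properties in Theorem \ref{GM}. Property (b) holds because \(\mathcal E_T(\mathbb T)\) is closed under multiplication by scalars.

For (a), let \(M>c(p),\) \(M'>c(q),\) \(x\in B\) and \(\theta\in\mathbb T.\) Choose \(\lambda\in\mathbb T\) and \(X\in\mathcal E_T(\lambda)\) with \(\|X\|\leq M'\) and \(x'=Xq(\theta T)x\in B'.\) Then choose \(Y\in\mathcal E_T(\mathbb T)\) with \(\|Y\|\leq M\) and \(Yp(\theta\lambda^{-1}T)x'\in B'.\) The last vector equals \(YX(pq)(\theta T)x,\) and so \(c(pq)\leq MM'.\)

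For (c), put \(\delta=r/(4d_1)\) and suppose that \(c(p)\|p-q\|_1\leq\delta.\) Given \(x\in B\) and \(\theta\in\mathbb T,\) choose \(X\in\mathcal E_T(\mathbb T)\) with \(\|X\|\leq2c(p)\) and \(Xp(\theta T)x\in B'.\) Then
\[
\|Xq(\theta T)x-Xp(\theta T)x\|\leq2c(p)\|p-q\|_1d_1\leq r/2,
\]
so \(Xq(\theta T)x\in B.\) Some \(Y\in\mathcal E_T(\mathbb T)\) with \(\|Y\|\leq2c(1)\) maps this vector into \(B'.\) Hence \(c(q)\leq4c(1)c(p),\) which is (c) with \(C=4c(1).\)
\end{proof}

\noindent
The following variant of the position operator studied in \cite{LR} separates the hypothesis of Theorem \ref{main} from the earlier ones.

\begin{example}
{\em Let \(T\) be multiplication by \(z\) on \(C(\mathbb T).\) Its commutant is localizing: if \(\|f-1\|_\infty\leq1/2,\) then multiplication by \(1/(2f)\) is a contraction that maps \(f\) to \(1/2.\) As an invertible isometry, \(T\) is not quasinilpotent and its extended eigenvalues lie on \(\mathbb T,\) so Theorem \ref{old} does not apply. Nor is any extended eigenoperator \(X\) compact. Indeed, \(Xz^n=\lambda^{-n}z^nX1\) for \(n\in\mathbb Z,\) so \(X1\neq0.\) These functions all have norm \(\|X1\|_\infty,\) while each of their Fourier coefficients tends to zero as \(n\to\infty.\)}
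\end{example}

\section{A transitive localizing algebra on Hilbert space}\label{hilbert}
\noindent
We shall construct a Hilbert space \(H,\) a bounded map \(\pi\) from \(H\) to the \(3\times2\) matrices, and operators \(A_{k,\xi}\) that act on \(\pi x\) by left multiplication. Left multiplication preserves equalities between columns, and this will prevent density. The localizing property will come from the compactness of the quadratic map \(x\mapsto A_{k,x}x.\) The main work is to enlarge the algebra until all its proper invariant subspaces lie in \(\ker\pi.\)

Let \(\mathcal T\) be the smallest set of formal symbols that contains \(e_0,e_1\) and contains \([k,s,t]\) whenever \(k\) is a positive integer and \(s,t\in\mathcal T.\) Put
\[
\deg e_0=\deg e_1=1,\qquad \deg[k,s,t]=k+\deg s+\deg t.
\]
There are finitely many symbols of each degree. Let \(H\) be the Hilbert space with orthonormal basis \(\mathcal T,\) let \(V\) be the linear span of \(\mathcal T,\) and let \(V_n\) be the span of the symbols of degree at most \(n.\) The formula \(J_k(s\otimes t)=[k,s,t]\) defines isometries on the Hilbert tensor product \(H\otimes H,\) and
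\[
H=V_1\oplus\bigoplus_{k\geq1}J_k(H\otimes H).
\]
Define \(N\) on \(V\) by \(Nt=(\deg t)t.\) Its inverse extends to a compact injective operator \(K\) on \(H.\) Let \(P_+\) and \(P_-\) be the orthogonal projections of \(H\otimes H\) onto the symmetric and the antisymmetric tensors, and put
\[
D_k=100^kP_-+(K\otimes K)P_+.
\]
This operator is injective and leaves each \(V_n\otimes V_n\) invariant. Hence it maps \(V_n\otimes V_n\) onto itself, and it has dense range.

Spaces of matrices carry the Hilbert--Schmidt norm. On \(2\times2\) matrices the adjugate is a linear isometry. Polarizing \(\adj(a)a=(\det a)I\) gives
\begin{equation}\label{polar}
\adj(a)b=\phi(a,b)I+\psi(a,b),\qquad
\psi(a,b)=\tfrac12\big(\adj(a)b-\adj(b)a\big),
\end{equation}
where \(\phi\) is the symmetric bilinear form with \(\phi(a,a)=\det a.\)

Let \(\mathbb M\) be the space of \(3\times2\) matrices, and set
\[
\pi e_0=\begin{pmatrix}1&0\\0&1\\0&0\end{pmatrix},\qquad
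\pi e_1=\begin{pmatrix}0&0\\1&0\\0&1\end{pmatrix}.
\]
There are six pairs \((R,v)\) in which \(v\in\{e_0,e_1\}\) and \(R\) is obtained by deleting one row of the \(3\times3\) identity matrix. Let \((R_k,v_k)_{k\geq1}\) run through each of them infinitely often, with \(R_1\pi e_0=I.\) Define linear maps on \(\mathbb M\otimes\mathbb M\) by
\[
\phi_k(a\otimes b)=\phi(R_ka,R_kb),\qquad
\psi_k(a\otimes b)=(\pi v_k)\,\psi(R_ka,R_kb).
\]
Then \(\phi_k\) vanishes on antisymmetric tensors and \(\psi_k\) vanishes on symmetric tensors. Also \(\|\psi_k(a\otimes b)\|\leq\|a\|\|b\|,\) so the Schmidt decomposition gives \(\|\psi_k\|\leq\sqrt6<3.\) We complete the definition of the linear map \(\pi\colon V\to\mathbb M\) by the recursion
\[
\pi[k,s,t]=100^{-k}\psi_k(\pi s\otimes\pi t).
\]

\begin{lemma}\label{pi}
The map \(\pi\) extends to \(H\) with \(\|\pi\|\leq3,\) and \(\pi N^m\) is bounded on \(V\) for every \(m\geq0.\)
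\end{lemma}

\begin{proof}
Let \(s_n=\sum_{\deg t\leq n}2^{\deg t}\|\pi t\|^2.\) Then \(s_1=8\) and
\[
s_{n+1}\leq8+s_n^2\sum_{k\geq1}2^k100^{-2k}=8+s_n^2/4999.
\]
By induction \(s_n\leq9\) for all \(n,\) and both assertions follow from the Cauchy--Schwarz inequality.
\end{proof}

\noindent
In particular, \(\pi J_k=100^{-k}\psi_k(\pi\otimes\pi).\) Define bounded operators \(A_k\colon H\otimes H\to H\) and, for \(\xi\in H,\) operators \(A_{k,\xi}\in\mathcal B(H)\) by
\[
A_ky=J_kD_ky+\phi_k\big((\pi\otimes\pi)y\big)v_k,\qquad A_{k,\xi}x=A_k(\xi\otimes x).
\]
Since \(\pi J_kD_k=\psi_k(\pi\otimes\pi),\) the definitions and \eqref{polar} give
\begin{align}
A_{k,x}x&=J_k(Kx\otimes Kx)+\det(R_k\pi x)\,v_k,\label{diag}\\
\pi(A_{k,\xi}x)&=(\pi v_k)\adj(R_k\pi\xi)\,R_k\,(\pi x).\label{left}
\end{align}
Let \(\mathcal A_0\) be the unital algebra generated by all the operators \(A_{k,\xi}.\)

\begin{lemma}\label{matrices}
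For every \(W\in\mathcal A_0\) there is a \(3\times3\) matrix \(L\) with \(\pi(Wx)=L(\pi x)\) for all \(x\in H.\) Every \(3\times3\) matrix arises in this way.
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{left}. The matrices that arise form a unital algebra. Take \(\xi=e_0,\) \(v_k=e_1,\) and \(R_k\) with the last row deleted; this gives \(E_{21}+E_{32},\) in terms of matrix units. Take \(\xi=e_1,\) \(v_k=e_0,\) and \(R_k\) with the first row deleted; this gives \(E_{12}+E_{23}.\) These two matrices generate the full matrix algebra.
\end{proof}

Call \(X\in\mathcal B(H)\) {\em tame} if \(K^mXN^m\) is bounded on \(V\) for every \(m\geq0.\) Equivalently, there are \(X^{(m)}\in\mathcal B(H)\) with \(K^mX=X^{(m)}K^m.\) The tame operators form a unital algebra. If \(X\) is tame, then so is \(X^{(1)},\) and \(\pi XN^m\) is bounded on \(V\) for every \(m,\) by Lemma \ref{pi}.

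\begin{lemma}\label{gamma}
Each \(A_{k,\xi}\) is tame. For every tame \(X\) and every \(k\geq1\) there is a tame operator \(\Gamma_k(X)\) that vanishes on the orthogonal complement of the range of \(J_k\) and satisfies
\begin{equation}\label{second}
\Gamma_k(X)J_kD_k=A_k(X\otimes X).
\end{equation}
Consequently, \(\Gamma_k(X)A_{k,\xi}=A_{k,X\xi}X,\) and \(\Gamma_k(X)A_{l,\xi}=0\) for \(l\neq k.\)
\end{lemma}

\begin{proof}
Consider the diagonal operator \(N_k=kI+N\otimes I+I\otimes N\) on \(V\otimes V.\) It commutes with \(P_\pm\) and \(D_k,\) and its inverse is bounded. We have \(K^mJ_k=J_kN_k^{-m},\) and \(J_k^*N^m=N_k^mJ_k^*\) on \(V.\) Comparing diagonal entries, we see that
\begin{equation}\label{weights}
\|N_k^{-m}y\|\leq\|(K^i\otimes K^j)y\|\qquad(y\in H\otimes H,\ \ i,j\geq0,\ \ i+j\leq m).
\end{equation}
For \(x\in V,\)
\[
K^mA_{k,\xi}N^mx=J_kD_kN_k^{-m}(\xi\otimes N^mx)+\phi_k(\pi\xi\otimes\pi N^mx)v_k.
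\]
Thus \(A_{k,\xi}\) is tame, by \eqref{weights} and Lemma \ref{pi}.

Now let \(X\) be tame, and let \(\tau\colon H\to\mathbb M\) be the bounded extension of \(\pi XN.\) For \(y\in H\otimes H\) put
\[
\Gamma_k(X)J_ky=J_k(X\otimes X)P_-y+J_k(X^{(1)}\otimes X^{(1)})P_+y
+\phi_k\big((\tau\otimes\tau)y\big)v_k,
\]
and let \(\Gamma_k(X)\) vanish on the orthogonal complement of the range of \(J_k.\) Identity \eqref{second} holds because \(X^{(1)}K=KX,\) \(\tau K=\pi X,\) and \(\phi_k\) vanishes on antisymmetric tensors.

It remains to see that \(\Gamma_k(X)\) is tame. For this it suffices that \((\tau\otimes\tau)N_k^m\) and \(N_k^{-m}(Y\otimes Y)N_k^m,\) for \(Y\) tame, be bounded on \(V\otimes V.\) Expand \(N_k^m\) as a linear combination of the operators \(N^i\otimes N^j\) with \(i+j\leq m.\) Each \(\tau N^i\otimes\tau N^j\) is bounded. By \eqref{weights}, each \(N_k^{-m}(YN^i\otimes YN^j)\) has norm at most \(\|Y^{(i)}\|\|Y^{(j)}\|.\)
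\end{proof}

\noindent
Consider the linear space \(G=\{(We_0,We_1):W\in\mathcal A_0\},\) and let
\[
\mathcal A=\{X\in\mathcal B(H): X\text{ is tame and }(X\oplus X)G\subseteq G\}.
\]
This is an algebra that contains \(\mathcal A_0.\)

\begin{lemma}\label{algebra}
Let \(X\in\mathcal A.\) Then \(\Gamma_k(X)\in\mathcal A\) for every \(k,\) and the second column of \(\pi(Xe_0)\) equals the first column of \(\pi(Xe_1).\)
\end{lemma}

\begin{proof}
The space \(G\) is spanned by \((e_0,e_1)\) and the pairs \((A_{l,\xi}x,A_{l,\xi}y)\) with \((x,y)\in G.\) By Lemma \ref{gamma}, \(\Gamma_k(X)\) sends each of these to zero or to \((A_{k,X\xi}Xx,A_{k,X\xi}Xy)\in G.\) This proves the first assertion. Next, \((Xe_0,Xe_1)\in G,\) so by Lemma \ref{matrices} there is a matrix \(L\) with \(\pi(Xe_i)=L(\pi e_i)\) for \(i=0,1.\) The second assertion follows, because the second column of \(\pi e_0\) is the first column of \(\pi e_1.\)
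\end{proof}

\begin{lemma}\label{key}
If \(F\neq H\) is a closed subspace invariant under \(\mathcal A,\) then \(F\subseteq\ker\pi.\)
\end{lemma}

\begin{proof}
{\em Step 1: \(\pi x\) has rank at most one for every \(x\in F.\)} Otherwise \(\det(R\pi x)\neq0\) for one of our three matrices \(R.\) Fix \(i\in\{0,1\}\) and let \(k\to\infty\) along the indices with \((R_k,v_k)=(R,e_i).\) The ranges of the \(J_k\) are orthogonal, so by \eqref{diag} the vectors \(A_{k,x}x\in F\) converge weakly to \(\det(R\pi x)e_i.\) Hence \(V_1\subseteq F.\) If \(V_n\subseteq F,\) then \(A_k(V_n\otimes V_n)\subseteq F,\) and so \(F\) contains \(J_kD_k(V_n\otimes V_n)=J_k(V_n\otimes V_n)\) for all \(k.\) Thus \(V_{n+1}\subseteq F.\) By induction \(F=H,\) contrary to the hypothesis.

\smallskip
{\em Step 2: there is a unit vector \(u\in\mathbb C^2\) with \((\pi x)u=0\) for all \(x\in F.\)} By Lemma \ref{matrices}, the linear space \(\pi(F)\) is closed under left multiplication by all \(3\times3\) matrices. If two linearly independent rows occurred among its elements, it would contain a matrix of rank two. So all these rows are multiples of a single row, and \(u\) exists.

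For \(X\in\mathcal A,\) let \(z_X(x)\) be the first coordinate of \(\pi(Xx)u.\) The functionals \(z_X\) form a linear space \(Z.\) By Lemma \ref{matrices}, \(Z\) contains \(x\mapsto \ell\,\pi(Xx)u\) for every row \(\ell\in\mathbb C^3\) and every \(X\in\mathcal A.\) Let \(F_1\) be the intersection of the kernels of the elements of \(Z.\) Then \(F\subseteq F_1,\) and \((\pi x)u=0\) for \(x\in F_1.\) Let \(Q\) be the orthogonal projection onto \(F_1^\perp.\)

\smallskip
{\em Step 3: \(P_-(Q\otimes Q)J_k^*x=0\) for all \(x\in F_1\) and \(k\geq1.\)} Fix \(k\) and \(X,Y\in\mathcal A.\) By Lemma \ref{matrices}, there are \(W,W'\in\mathcal A_0\) such that \(S=WX+W'Y\) satisfies
\[
R_k\,\pi(Sx)u=\begin{pmatrix}z_X(x)\\ z_Y(x)\end{pmatrix}\qquad(x\in H).
\]
Since \(\pi v_k\) has rank two, there is a row \(\ell\) with \(\ell(\pi v_k)w=\det(u,w)\) for all \(w\in\mathbb C^2.\) By Lemma \ref{algebra}, the functional \(\zeta(x)=\ell\,\pi(\Gamma_k(S)x)u\) belongs to \(Z.\) Given \(\xi,x\in H,\) write \(a=R_k\pi(S\xi)\) and \(b=R_k\pi(Sx).\) From \eqref{second} and \eqref{left} we get
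\begin{align*}
\zeta\big(J_kD_k(\xi\otimes x)\big)&=\det\big(u,\adj(a)bu\big)=\det(au,bu)\\
&=z_X(\xi)z_Y(x)-z_Y(\xi)z_X(x).
\end{align*}
In other words, \(\zeta J_kD_k=\omega,\) where \(\omega=z_X\otimes z_Y-z_Y\otimes z_X.\) This functional vanishes on symmetric tensors, so \(\omega=100^{-k}\omega D_k.\) As \(D_k\) has dense range and \(\zeta=\zeta J_kJ_k^*,\) it follows that \(\zeta=100^{-k}\omega J_k^*.\) Hence \(\omega(J_k^*x)=0\) for \(x\in F_1.\) The vectors that represent the elements of \(Z\) are dense in \(F_1^\perp.\) Therefore \(J_k^*x\) is orthogonal to \(f\otimes g-g\otimes f\) for all \(f,g\in F_1^\perp,\) which is the assertion.

\smallskip
{\em Step 4: \(\pi\) vanishes on \(F_1.\)} Put \(\eta=\|\pi(I-Q)\|.\) Since \(\|\pi\|\leq3,\) we have \(\|\pi\otimes\pi-\pi Q\otimes\pi Q\|\leq6\eta.\) Let \(x\in F_1\) with \(\|x\|\leq1,\) and write \(x=x'+x''\) with \(x'=\alpha e_0+\beta e_1\) and \(x''=\sum_kJ_kJ_k^*x.\) By Step 3 the tensor \((\pi Q\otimes\pi Q)J_k^*x\) is symmetric, so \(\psi_k\) annihilates it. Therefore
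\[
\|\pi x''\|\leq\sum_{k\geq1}100^{-k}\big\|\psi_k(\pi\otimes\pi-\pi Q\otimes\pi Q)J_k^*x\big\|\leq\frac{18}{99}\,\eta.
\]
On the other hand, \((\pi x')u\) has coordinates \(\alpha u_1,\) \(\beta u_1+\alpha u_2\) and \(\beta u_2,\) so that
\[
\|(\pi x')u\|^2\geq\|x'\|^2-2|\alpha\beta u_1u_2|\geq\tfrac12\|x'\|^2=\tfrac14\|\pi x'\|^2.
\]
Since \((\pi x')u=-(\pi x'')u,\) we get \(\|\pi x'\|\leq2\|\pi x''\|,\) and so \(\|\pi x\|\leq\frac{54}{99}\eta.\) Taking the supremum over \(x\) gives \(\eta\leq\frac{54}{99}\eta.\) Hence \(\eta=0.\)
\end{proof}

\begin{proof}[Proof of Theorem \ref{burnside}]
Let \(F_0\) be the closed linear span of all closed \(\mathcal A\)-invariant subspaces other than \(H.\) It is invariant, and \(F_0\subseteq\ker\pi\) by Lemma \ref{key}. Consider the Hilbert space \(\widehat H=H/F_0,\) and denote by \(\hat x,\) \(\hat\pi\) and \(\widehat X\) the objects induced by \(x\in H,\) \(\pi\) and \(X\in\mathcal A.\) Let \(\mathcal R\) be the closure of \(\{\widehat X:X\in\mathcal A\}\) in the weak operator topology. The only closed \(\mathcal A\)-invariant subspaces that contain \(F_0\) are \(F_0\) and \(H,\) so \(\mathcal R\) is transitive.

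Next, we show that \(\mathcal R\) is localizing. Since \(R_1\pi e_0=I,\) there is \(\varepsilon>0\) such that \(\det(R_1\pi x)\neq0\) on the ball \(B=\{x\in H:\|x-e_0\|\leq\varepsilon\}.\) The image of \(B\) in \(\widehat H\) is the closed ball with centre \(\hat e_0\) and radius \(\varepsilon,\) and it does not contain zero. Take a sequence in this ball and lift it to a sequence \((x_n)\) in \(B.\) After passing to a subsequence, \(x_n\) converges weakly to some \(x\in B.\) Since \(K\) and \(\pi\) are compact, \eqref{diag} shows that \(A_{1,x_n}x_n\) converges in norm to \(y=A_{1,x}x.\) By \eqref{left},
\[
\pi y=\det(R_1\pi x)\,\pi v_1\neq0,
\]
so \(\hat y\neq0.\) The operators \(\widehat A_{1,x_n}\in\mathcal R\) have norm at most \((1+\varepsilon)\|A_1\|,\) and dividing by this constant gives the required contractions.

Finally, by Lemma \ref{algebra} and continuity, the second column of \(\hat\pi(X\hat e_0)\) equals the first column of \(\hat\pi(X\hat e_1)\) for every \(X\in\mathcal R.\) The vectors \(\hat e_0,\hat e_1\) are linearly independent, because \(\pi e_0,\pi e_1\) are. An operator that fixes \(\hat e_0\) and annihilates \(\hat e_1\) violates this equality, so \(\mathcal R\neq\mathcal B(\widehat H).\) By Lomonosov's density theorem, quoted in the introduction, \(\mathcal R\) contains no nonzero compact operator. Since \(\mathcal R\) contains the identity, the separable space \(\widehat H\) is infinite dimensional.
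\end{proof}

\end{document}
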